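\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\ov{\overline}
\def\wt{\widetilde}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\rc{\mathring{\mathtt c}}
\def\tv{\mathtt v}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\pol}{pol}
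\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title[Which dimensions are reasonable?]{Which notions of dimension are reasonable for singular intersection homology?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The definition of singular intersection homology bounds the dimension of the preimages of the strata in a simplex. H.~King measured it with skeleta and asserted that any reasonable dimension would lead to the same groups. Chataur, Saralegi-Aranguren and Tanr\'e proved this for the polyhedral dimension on CS sets.

We determine all the reasonable dimensions among the functions satisfying three elementary axioms. Over a ring $R$, they are those which, after rounding up, dominate the cohomological dimension over $R$ on compact sets. The spaces considered are only required to be locally contractible in a stratified sense. In particular, the covering, Hausdorff, packing and box dimensions give King's homology on every CS set. General position is not available for such dimensions. We replace it by a chain-level selection theorem and a mapping cylinder. We also extend the theorem on the polyhedral dimension from CS sets to all filtered spaces with a locally finite family of singular strata.
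\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The intersection homology of Goresky and MacPherson \cite{GM} is built from the chains which, together with their boundaries, meet the singular strata in sets of small dimension. For PL chains, the word ``dimension'' is unambiguous. This is no longer so in the singular theory of King \cite{King}. There, given a perversity $\ov p$, a simplex $\sigma\colon\Delta^k\to X$ is retained when
\begin{equation}\label{eq:key}
d(\sigma^{-1}S)\leq k-\codim S+\ov p(S)
\end{equation}
for every stratum $S$, where $d$ is some way of measuring dimension. Even if $S$ is a point of $\R^n$, the set $\sigma^{-1}S$ can be any closed subset of $\Delta^k$, and the usual candidates for $d$ disagree on such sets.

\smallskip
King takes the \emph{skeletal dimension}, the least dimension of a skeleton of $\Delta^k$ containing the set. He remarks that the groups would be the same for any ``reasonable'' choice. Gajer \cite{Gajer} uses the \emph{polyhedral dimension}, in which polyhedra take the place of skeleta. In \cite{CST}, Chataur, Saralegi-Aranguren and Tanr\'e prove that these two choices give the same homology on CS sets. The polyhedral dimension is also the one used in the later works \cite{CSThomotopy,ST} on intersection homotopy groups. As far as we know, King's remark has not been established for any of the classical dimensions of topology or of metric geometry. These allow many more simplexes. For instance, a Cantor set of positive measure in $\Delta^k$ has covering dimension $0$ and polyhedral dimension $k$.

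\smallskip
Here, $d$ is any \emph{dimension function}. This means that it behaves as expected under union with a polyhedron, product with an interval and Lipschitz semialgebraic embeddings (Definition~\ref{def:dimfunction}). The covering, cohomological, Hausdorff, packing and box dimensions are examples. The spaces are the \emph{stratified locally contractible} ones, or \emph{SLC spaces}: small neighbourhoods of a point can be contracted to it, each point staying in its own stratum until the last instant (Definition~\ref{def:slc}). All CS sets have this property.

We say that $d$ \emph{gives King's homology} on $X$ if the inclusion of King's complex in the complex defined by \eqref{eq:key} is a quasi-isomorphism. We call $d$ \emph{$R$-reasonable} if this holds for all SLC spaces, all perversities and all modules of coefficients over the ring $R$. Denote by $\dim_R$ the cohomological dimension over $R$. Theorems~\ref{thm:main} and~\ref{thm:pol} can be summarized as follows.

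\begin{maintheorem}\leavevmode
\begin{enumerate}[\rm 1)]
\item A dimension function $d$ is $R$-reasonable if, and only if, $\dim_RA\leq\lceil d(A)\rceil$ for every compact set $A$. In particular, the covering, Hausdorff, packing and box dimensions give King's homology on every CS set, for all perversities and coefficients.
\item The polyhedral dimension gives King's homology on every filtered space whose singular strata form a locally finite family, for all perversities and coefficients.
\end{enumerate}
\end{maintheorem}

The second part contains the Main Theorem of \cite{CST} and uses no local structure. (For the comparison of singular and PL chains, the CS hypothesis was removed in \cite{CSTsimplicial}.) The hypothesis on the space cannot be dropped in either part, see Examples~\ref{ex:sequence} and~\ref{ex:earring}.

\smallskip
The proof in \cite{CST} goes through a Mayer-Vietoris sequence, obtained from subdivisions in general position with respect to the sets $\sigma^{-1}S$. For the covering dimension, general position fails: Antoine's necklace is a $0$-dimensional subset of $\R^3$ from which some singular discs cannot be pushed off. We therefore never cut a chain into intersection chains. We show directly that the quotient of the two complexes is acyclic. For the polyhedral dimension, it suffices to take a subdivision in which the polyhedra are subcomplexes.

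The first part needs more. We organize the local contractions of $X$ into a simplicial complex $P$, mapped to $X$ so that each stratum pulls back into a skeleton of the right dimension. A vanishing result in sheaf cohomology gives a chain map from the domain of our chain to $P$. We realize this chain map as a multivalued simplicial map, whose mapping cylinder is the required homology. The dimension of the preimage of a stratum increases only by one in this cylinder, however wild that preimage may be.

\smallskip
Several ideas come from elsewhere. Deformations which preserve the strata until the last instant are those of Quinn \cite{Quinn}. Proposition~\ref{prop:selection} is a relative of the selection theorem of Uspenskij \cite{Usp} and of its homological versions by Banakh and Cauty \cite{BC} and Valov \cite{Valov}. Approximating by skeleta in a homological sense is the principle of the Edwards-Walsh description of cohomological dimension \cite{Walsh}. The generic vertices of Proposition~\ref{prop:lift} resemble the pseudo-barycentres of \cite{CST}.

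\smallskip
Two limits of this work should be mentioned. When $R$ is a finite field, the necessity of the condition in the first part is already detected by CS sets. For a general ring, our counterexample is the product of a manifold and the cone on a non-compact manifold, and we do not claim that CS sets suffice. Also, we prove nothing about intersection homotopy groups.

\smallskip
\paragraph{\bf Outline of the paper}
Section~\ref{sec:background} presents the spaces and the dimensions. In Section~\ref{sec:IH}, we define the intersection complexes, give a criterion for comparing them and settle the polyhedral case. The three tools described above are built in Sections~\ref{sec:contractions}, \ref{sec:selection} and~\ref{sec:cylinder}. Section~\ref{sec:main} contains the proof of the first part of the Main Theorem.

\smallskip
\paragraph{\bf Notation.}
Throughout, $R$ is a non-zero commutative ring with unit and $G$ is an $R$-module. Operators are defined over $R$ and extended to $G$ by tensor product. The \emph{simplexes of a chain} are those with a non-zero coefficient. We write $\rho\leq\tau$ if $\rho$ is a face of $\tau$. A finite simplicial complex $K$ is realized in a Euclidean space and its vertices are totally ordered. This makes its oriented chain complex $C_*(K)$ a subcomplex of the singular complex $C_*(|K|)$. Polyhedra are compact, as are the simplicial envelopes of \cite{CST}. The symbol $\dim$ denotes the covering dimension. All dimensions of the empty set are equal to $-\infty$. We set $I=[0,1]$.

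\section{Spaces and dimensions}\label{sec:background}

\subsection{Filtered spaces}

\begin{definition}
A \emph{filtered space} is a Hausdorff space $X$ with closed subspaces
$$\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_{n-1}\subsetneq X_n=X.$$
A \emph{stratum} of codimension $n-i$ is a connected component of $X_i\setminus X_{i-1}$. It is \emph{regular} if $i=n$ and \emph{singular} otherwise. We put $\Sigma=X_{n-1}$. A \emph{perversity} $\ov p$ assigns an element of $\Z\cup\{\pm\infty\}$ to each stratum, with value $0$ on the regular ones. We abbreviate
$$c(S)=\codim S-\ov p(S).$$
\end{definition}

\begin{definition}\label{def:slc}
A \emph{contraction of centre $x\in X$} consists of an open neighbourhood $V$ of $x$ and a continuous map $H\colon V\times I\to X$ such that, for all $y\in V$, we have $H(y,0)=y$, $H(y,1)=x$, and $H(y,t)$ lies in the stratum of $y$ when $t<1$. The filtered space $X$ is an \emph{SLC space} if every neighbourhood of every point $x$ contains the image of a contraction of centre $x$.
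\end{definition}

In an SLC space, a stratum $S\subset X_i\setminus X_{i-1}$ is open in $X_i\setminus X_{i-1}$. Indeed, if $(V,H)$ has centre $x\in S$, the path $H(y,-)$ joins any $y\in V\cap(X_i\setminus X_{i-1})$ to $x$ inside $X_i\setminus X_{i-1}$.

\begin{example}\label{ex:slc}
Let $L$ be a filtered space. Its open cone is $\rc L=\{\tv\}\sqcup(L\times\,]0,1[)$. The subspace $L\times\,]0,1[$ is open, and the sets $\rc_\varepsilon L=\{\tv\}\sqcup(L\times\,]0,\varepsilon[)$ form a basis of neighbourhoods of $\tv$. For compact $L$, this is the usual quotient topology. The cone is filtered by $\{\tv\}$ and the cones $\rc L_j$.

Suppose that $X\setminus\Sigma$ is a manifold and that each singular point $x$ has an open neighbourhood filtered homeomorphic to some $\R^i\times\rc L$, with $x$ corresponding to $(0,\tv)$. Then $X$ is an SLC space. On the product of a small ball and $\rc_\varepsilon L$, it suffices to multiply the Euclidean coordinate and the cone coordinate by $1-t$. In particular, \emph{CS sets} are SLC spaces: they have such charts, with $L$ compact. Their strata form a locally finite family \cite[Lemma 2.3.8]{Friedman}.

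A locally finite simplicial complex filtered by arbitrary subcomplexes is also an SLC space, with linear contractions.
\end{example}

\subsection{Cohomological dimension}
Let $Y$ be a locally compact subspace of a Euclidean space. Its \emph{cohomological dimension} $\dim_RY$ is the largest $q$ such that $H^q_c(Y;\cF)\neq0$ for some sheaf $\cF$ of $R$-modules. We use the following classical facts, see \cite[II.16]{Bredon} and \cite{Dran}.
\begin{enumerate}[(C1)]
\item $\dim_RY\leq\dim Y$, with equality for $R=\Z$ (Alexandroff's theorem).
\item If $F\subset Y$ is closed, then $\dim_RY=\max(\dim_RF,\dim_R(Y\setminus F))$.
\item $\dim_RY$ is the supremum of $\dim_RC$ over the compact subsets $C\subset Y$.
\item $\dim_R(Y\times I)\leq\dim_RY+1$.
\end{enumerate}
For an arbitrary subset of a Euclidean space, we take (C3) as the definition of $\dim_R$.

\subsection{Dimension functions}

\begin{definition}\label{def:dimfunction}
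A \emph{dimension function} $d$ assigns a real number $d(A)\geq0$ to each non-empty bounded subset $A$ of each $\R^N$, subject to the following conditions.
\begin{enumerate}[(D1)]
\item If $B\subset A\cup Q$ with $Q$ a polyhedron, then $d(B)\leq\max(d(A),\dim Q)$. Here $A$ or $Q$ may be empty.
\item $d(A\times I)\leq d(A)+1$.
\item Let $\phi\colon Q\to\R^{N'}$ be a Lipschitz semialgebraic map on a polyhedron. If $\phi$ restricts to a topological embedding of $A\subset Q$, then $d(\phi(A))\leq d(A)$.
\end{enumerate}
\end{definition}

Such a function is monotone and is preserved by affine embeddings.

\begin{example}\label{ex:dimensions}
The following are dimension functions.
\begin{enumerate}[a)]
\item The covering dimension, by the subspace, sum and product theorems \cite[Chapter III]{HW}.
\item The cohomological dimension $\dim_R$. For (D1), apply (C2) to a compact set $C\subset B$ and its closed subset $C\cap Q$, then use (C1) and (C3). Property (D2) follows from (C4), and (D3) from topological invariance.
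\item The Hausdorff, packing, lower box and upper box dimensions. None of them increases under a Lipschitz map, and (D1), (D2) are the usual covering estimates, see \cite{Falconer}.
\item The least dimension of a semialgebraic set containing $A$.
\end{enumerate}
The functions in c) and d) dominate the Hausdorff dimension, which dominates $\dim$ by Szpilrajn's theorem \cite[Chapter VII]{HW}.
\end{example}

For $A\subset\Delta^k$, we denote by $\sk(A)$ the least dimension of a skeleton of $\Delta^k$ containing $A$, and by $\pol(A)$ the least dimension of a polyhedron containing $A$. These two do not satisfy (D3). By (D1), every dimension function satisfies $d(A)\leq\pol(A)\leq\sk(A)\leq k$.

\section{Intersection homology}\label{sec:IH}

In this section, $X$ is any filtered space with a perversity $\ov p$, and $d$ is a dimension function, or $\pol$, or $\sk$.

\subsection{Allowable chains}

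\begin{definition}
A simplex $\sigma\colon\Delta^k\to X$ is \emph{$d$-allowable} if $d(\sigma^{-1}S)\leq k-c(S)$ for every stratum $S$. (This is automatic for regular strata.) A chain is $d$-allowable if its simplexes are. The chains $\xi$ such that $\xi$ and $\partial\xi$ are $d$-allowable form a complex $C_*^{\ov p,d}(X;G)$, of homology $H_*^{\ov p,d}(X;G)$.
\end{definition}

King's complex corresponds to $d=\sk$ and the complex of \cite{CST} to $d=\pol$. As $d\leq\sk$, the inclusion gives a \emph{comparison map}
\begin{equation}\label{eq:comparison}
H_*^{\ov p,\sk}(X;G)\longrightarrow H_*^{\ov p,d}(X;G).
\end{equation}

Let $\tau$ be a Euclidean simplex. An affine map $a\colon\Delta^l\to\tau$ is called a \emph{full simplex of $\tau$} if its rank is $\dim\tau$.

\begin{lemma}\label{lem:full}
If $\sigma\colon\Delta^j\to X$ is $d$-allowable and $a\colon\Delta^l\to\Delta^j$ is full, then $\sigma\circ a$ is $d$-allowable.
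\end{lemma}

\begin{proof}
It suffices to show $d(a^{-1}A)\leq d(A)+l-j$ for $A\subset\Delta^j$. Complete $a$ to an affine embedding $\Delta^l\to\Delta^j\times I^{l-j}$. It sends $a^{-1}A$ into $A\times I^{l-j}$. This gives the inequality for $\pol$ and for dimension functions. For $\sk$, observe that the preimage of an $m$-face is the zero set of a non-negative affine function. It is therefore empty or a face of $\Delta^l$, and its dimension is at most $m+l-j$.
\end{proof}

\subsection{Presentations and refinements}

\begin{definition}
A \emph{refinement} of a finite simplicial complex $K$ is an augmentation preserving chain map $\gamma\colon C_*(K;R)\to C_*(|K|;R)$ such that each $\gamma(\tau)$ is a combination of full simplexes of $\tau$.
\end{definition}

The subdivision operator of any linear subdivision of $K$ is a refinement. In general, the simplexes of $\gamma(\tau)$ may overlap.

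\begin{lemma}\label{lem:T}
For each refinement $\gamma$, there is an operator $T\colon C_*(K;R)\to C_{*+1}(|K|;R)$ with $\partial T+T\partial=\gamma-\id$, such that each $T(\tau)$ is a combination of full simplexes of $\tau$.
\end{lemma}

\begin{proof}
In degree $0$, we have $\gamma=\id$ and we take $T=0$. If $\dim\tau>0$, the chain $\gamma\tau-\tau-T\partial\tau$ is a cycle, by induction. Let $T\tau$ be the linear cone on this cycle, with apex the barycentre of $\tau$. The homotopy formula follows. The cone on a full simplex of $\tau$, or on a full simplex of a codimension one face of $\tau$, is a full simplex of $\tau$.
\end{proof}

For two singular chains of $X$, we write $\xi\equiv\xi'$ if
$$\xi-\xi'=\partial\eta+\zeta,\quad\text{with $\eta$ $d$-allowable and $\zeta$ $\sk$-allowable.}$$
This is the congruence modulo a subgroup.

\begin{definition}
A \emph{presentation of degree $k$} is a triple $(K,z,f)$, made of a finite simplicial complex $K$, a chain $z\in C_k(K;G)$ and a continuous map $f\colon|K|\to X$, such that
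\begin{enumerate}[(i)]
\item $|K|$ is the union of the simplexes of $z$,
\item the restriction of $f$ to each simplex of $z$ is $d$-allowable,
\item the restriction of $f$ to each simplex of $\partial z$ is $\sk$-allowable.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:refine}
If $(K,z,f)$ is a presentation and $\gamma$ is a refinement of $K$, then $f_\#\gamma z\equiv f_\#z$. If $\gamma$ is the operator of a linear subdivision $K'$, then $(K',\gamma z,f)$ is a presentation.
\end{lemma}

\begin{proof}
We have $f_\#\gamma z-f_\#z=\partial f_\#Tz+f_\#T\partial z$. By Lemmas~\ref{lem:full} and~\ref{lem:T}, the chain $f_\#Tz$ is $d$-allowable and $f_\#T\partial z$ is $\sk$-allowable. The second assertion follows from Lemma~\ref{lem:full} and $\partial\gamma z=\gamma\partial z$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $f_\#z\equiv0$ for every presentation $(K,z,f)$, then the comparison map \eqref{eq:comparison} is an isomorphism.
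\end{proposition}

\begin{proof}
We show that $C_*^{\ov p,d}/C_*^{\ov p,\sk}$ is acyclic. A cycle of this quotient is represented by a $d$-allowable chain $\xi$ with $\sk$-allowable boundary.

For the barycentric subdivision $\sd$ of the standard simplexes, the operator $T$ of Lemma~\ref{lem:T} commutes with the face inclusions. So it extends naturally to singular chains, and $\sd\xi-\xi=\partial T\xi+T\partial\xi$. By Lemma~\ref{lem:full}, we get $\sd\xi\equiv\xi$, and $\sd\xi$ is again $d$-allowable with $\sk$-allowable boundary. Hence $\sd^2\xi\equiv\xi$.

Let $W$ be the finite $\Delta$-complex whose cells are the simplexes of $\xi$ and their distinct iterated faces. It comes with a map $f\colon|W|\to X$ and a chain $w$ such that $f_\#w=\xi$. As $f_\#$ is injective on cells, the simplexes of $\partial w$ correspond to those of $\partial\xi$. The second barycentric subdivision $K$ of $W$ is a simplicial complex, and $(K,\sd^2w,f)$ is a presentation by Lemma~\ref{lem:full}. Thus $\xi\equiv f_\#\sd^2w\equiv0$.

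Write $\xi=\partial\eta+\zeta$ accordingly. Then $\partial\eta=\xi-\zeta$ is $d$-allowable and $\partial\zeta=\partial\xi$ is $\sk$-allowable. So $\eta\in C_*^{\ov p,d}$ and $\zeta\in C_*^{\ov p,\sk}$, and $\xi$ bounds in the quotient.
\end{proof}

\subsection{The case of the polyhedral dimension}

\begin{theorem}\label{thm:pol}
Let $X$ be a filtered space whose singular strata form a locally finite family. For all $\ov p$ and $G$, the comparison map $H_*^{\ov p,\sk}(X;G)\to H_*^{\ov p,\pol}(X;G)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $(K,z,f)$ be a presentation of degree $k$, for $d=\pol$. The compact set $f(|K|)$ meets finitely many singular strata. For each of them, $f^{-1}S$ lies in a polyhedron $Q_S\subset|K|$ of dimension at most $k-c(S)$. Choose a subdivision $K'$ in which all the $Q_S$ are subcomplexes \cite[Chapter 2]{RS}, and let $\gamma$ be its operator. A $k$-simplex of $K'$ meets $Q_S$ inside its $(k-c(S))$-skeleton. Hence $f_\#\gamma z$ is $\sk$-allowable, and $f_\#z\equiv f_\#\gamma z\equiv0$ by Lemma~\ref{lem:refine}. Proposition~\ref{prop:criterion} applies.
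\end{proof}

\begin{example}\label{ex:sequence}
Local finiteness cannot be omitted. Take $X=\partial\Delta^3$, $n=2$, $\ov p=0$ and $G=R$. Let $X_0=X_1$ be an infinite convergent sequence together with its limit. The singular strata are points, so the fundamental cycle is $\pol$-allowable. An $\sk$-allowable $2$-cycle meets only finitely many singular points. It therefore misses a point and is zero in $H_2(X;R)$. So the comparison map is not onto.
\end{example}

\begin{example}\label{ex:earring}
Theorem~\ref{thm:pol} fails for the covering and Hausdorff dimensions. Keep the same $X$, $n$, $\ov p$ and $G$, and let $X_0=\emptyset$ and $X_1$ be a Hawaiian earring in a face of $X$. There is only one singular stratum, of codimension $1$. The fundamental cycle is allowable for both dimensions. An $\sk$-allowable $2$-simplex sends its interior into one component of $X\setminus X_1$, and so misses all the others. As there are infinitely many components, an $\sk$-allowable $2$-cycle is again zero in $H_2(X;R)$.
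\end{example}

\section{The complex of contractions}\label{sec:contractions}

Let $X$ be an SLC space. Denote by $\cP$ the set of triples $\alpha=(V_\alpha,H_\alpha,n_\alpha)$, where $(V_\alpha,H_\alpha)$ is a contraction and $n_\alpha\in\Z$. Let $S_\alpha$ be the stratum of the centre. We set
$$\alpha<\beta\quad\text{if}\quad H_\alpha(V_\alpha\times I)\subset V_\beta\ \text{ and }\ n_\alpha<n_\beta.$$
This is a strict partial order, since $V_\beta\subset H_\beta(V_\beta\times I)$. A \emph{flag} is a finite sequence $e=(\alpha_0<\dots<\alpha_j)$. We put $V_e=V_{\alpha_0}$, so that $V_e\subset V_{e'}$ for $e'\leq e$. The geometric simplex with vertices $\alpha_0,\dots,\alpha_j$ is denoted by $|e|$, and the barycentric coordinates of $w\in|e|$ by $w_0,\dots,w_j$.

\begin{proposition}\label{prop:Psi}
There are continuous maps $\Psi_e\colon V_e\times|e|\times I\to X$, one for each flag $e$, with the following properties.
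\begin{enumerate}[\rm (a)]
\item If $e'\leq e$, then $\Psi_e$ and $\Psi_{e'}$ agree on $V_e\times|e'|\times I$.
\item $\Psi_e(y,w,0)=y$, and $\Psi_e(y,w,t)$ lies in the stratum of $y$ for $t<1$.
\item The point $\psi(w)=\Psi_e(y,w,1)$ depends only on $w$. It lies in $S_{\alpha_i}$, where $i$ is the least index with $w_i\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y\in V_e$ and $u=(u_0,\dots,u_j)\in I^{j+1}$, set
$$\Phi(y,u)=H_{\alpha_j}(\dots H_{\alpha_1}(H_{\alpha_0}(y,u_0),u_1)\dots,u_j).$$
This is well defined because $e$ is a flag. If $u_i=1$, it does not depend on $y,u_0,\dots,u_{i-1}$. Define $\kappa\colon I^{j+1}\to\Delta^{j+1}$ by $\kappa(u)=(\lambda,\lambda_0,\dots,\lambda_j)$, with
$$\lambda=\prod_{l}(1-u_l),\qquad\lambda_i=u_i\prod_{l>i}(1-u_l).$$
We have $\lambda_i=u_i(1-\sum_{l>i}\lambda_l)$. So $\kappa$ is onto, and $\kappa(u)$ determines $u_j,u_{j-1},\dots$ in turn, up to and including the first one equal to $1$, if any. Hence $\Phi=\ov\Phi\circ(\id\times\kappa)$ for a unique map $\ov\Phi$. It is continuous because $\id\times\kappa$ is a closed surjection. We set
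$$\Psi_e(y,w,t)=\ov\Phi\bigl(y,(1-t,tw_0,\dots,tw_j)\bigr).$$

Putting $u_i=0$ in $\Phi$ and $\kappa$ gives the corresponding maps for the flag without $\alpha_i$. This proves (a). For $t=0$, we have $u=0$. For $t<1$, we have $\lambda>0$, so $u_l<1$ for all $l$. This proves (b).

For $t=1$, let $i$ be the largest index with $u_i=1$. It is also the least index with $w_i\neq0$. The point $\Phi(y,u)$ is obtained from the centre of $\alpha_i$ by applying the maps $H_{\alpha_l}(-,u_l)$, $l>i$. These preserve the strata since $u_l<1$. Together with (a), this proves (c).
\end{proof}

Fix an integer $k$ and, for each stratum $S$, a value $m(S)\in\{-\infty,0,\dots,k\}$.

\begin{definition}\label{def:P}
The \emph{complex of contractions} $P(m)$ is formed of the flags $(\alpha_0<\dots<\alpha_j)$ such that $j-i\leq m(S_{\alpha_i})$ for $0\leq i\leq j$.
\end{definition}

The condition bounds the number of vertices which follow $\alpha_i$, so it is inherited by faces. Thus $P(m)$ is a simplicial complex, in general infinite, of dimension at most $k$.

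\begin{lemma}\label{lem:P}
Let $S$ be a stratum.
\begin{enumerate}[\rm (a)]
\item If $w\in|P(m)|$ and $\psi(w)\in S$, then $w$ lies in the $m(S)$-skeleton of $P(m)$.
\item For $y\in S$, the subcomplex $\{e\in P(m)\mid y\in V_e\}$ has zero reduced homology over $R$ in the degrees $j$ with $-1\leq j<m(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w$ is interior to $(\alpha_0<\dots<\alpha_j)$, then $S=S_{\alpha_0}$ by Proposition~\ref{prop:Psi}(c). So $j\leq m(S)$.

(b) A reduced $j$-cycle involves finitely many vertices $\beta$, and each $V_\beta$ contains $y$. As $X$ is an SLC space, there is $\alpha\in\cP$ of centre $y$ with $\alpha<\beta$ for all these $\beta$. Since $j+1\leq m(S)=m(S_\alpha)$, the cone of apex $\alpha$ on the cycle lies in the subcomplex. For $j=-1$, this says that the subcomplex is not empty.
\end{proof}

\section{Chain selections}\label{sec:selection}

This section does not involve the filtered space $X$.

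\subsection{Existence of chain selections}

\begin{proposition}\label{prop:selection}
Let $K$ be a finite simplicial complex, $Y=|K|$, and let $P$ be a finite-dimensional simplicial complex. Suppose given open sets $O_e\subset Y$, for $e\in P$, with $O_e\subset O_{e'}$ when $e'\leq e$. For $x\in Y$, set $P(x)=\{e\in P\mid x\in O_e\}$.

Assume that $Y$ has a finite filtration by closed sets $Y_i$, and that each $Y_i\setminus Y_{i-1}$ is a disjoint union of relatively open sets $A$ such that
\begin{equation}\label{eq:acyclic}
\wt H_j(P(x);R)=0\quad\text{for } x\in A\text{ and }-1\leq j<\dim_RA.
\end{equation}
Then there are a subdivision $K'$ of $K$ and an augmentation preserving chain map $\theta\colon C_*(K';R)\to C_*(P;R)$ with the following property: if $\rho\leq\tau$ in $K'$ and $e$ is a simplex of the chain $\theta(\rho)$, then $\tau\subset O_e$.
\end{proposition}

\begin{proof}
$\bullet$ \emph{First step: a vanishing result.}
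Orient the simplexes of $P$. Let $R_O$ be the constant sheaf on an open set $O$, extended by zero to $Y$. We set
$$\cF_{-1}=R_Y\quad\text{and}\quad\cF_j=\bigoplus_{\dim e=j}R_{O_e}\quad\text{for }j\geq0.$$
The simplicial boundary $\partial$ makes $\cF_*$ a bounded complex of sheaves. Its stalk at $x$ is the augmented chain complex of $P(x)$. So its homology sheaves $\cH_j$ have stalks $\wt H_j(P(x);R)$.

For each piece $A$ and each $j\geq-1$, we have $H^{j+1}_c(A;\cH_j)=0$. Indeed, either $j<\dim_RA$ and $\cH_j|_A=0$ by \eqref{eq:acyclic}, or $j+1>\dim_RA$. Taking direct sums gives $H_c^{j+1}(Y_i\setminus Y_{i-1};\cH_j)=0$. From the exact sequences of the pairs $(Y_i,Y_{i-1})$, we deduce
\begin{equation}\label{eq:vanishing}
H^{j+1}(Y;\cH_j)=0\quad\text{for all }j\geq-1.
\end{equation}

$\bullet$ \emph{Second step: a double complex.}
Let $(\cA^*,\delta)$ be the Alexander-Spanier resolution of $\Z$ on $Y$. Its sheaves are fine and torsion free. Therefore each functor $\Gamma(Y;\cA^q\otimes_\Z-)$ is exact, and $\Gamma(Y;\cA^*\otimes_\Z\cF)$ computes $H^*(Y;\cF)$ for any sheaf $\cF$ \cite[Chapter 5]{Warner}. Consider the double complex
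$$D^q_j=\Gamma(Y;\cA^q\otimes_\Z\cF_j),$$
with total degree $q-j$. It is bounded in $j$, and taking first the homology for $\partial$ gives a convergent spectral sequence with second page $H^q(Y;\cH_j)$. By \eqref{eq:vanishing}, the total cohomology vanishes in degree $1$.

The constant section $1\in D^0_{-1}$ is a cocycle of total degree $1$, hence a coboundary. After adjusting signs, we get elements $\theta_j\in D^j_j$, $j\geq0$, which are zero for $j>\dim P$ and satisfy
\begin{equation}\label{eq:zigzag}
\partial\theta_0=1\quad\text{and}\quad\partial\theta_j=\delta\theta_{j-1}\quad\text{for all }j\geq1.
\end{equation}

$\bullet$ \emph{Third step: evaluation on small simplexes.}
As $Y$ is compact, $\theta_j$ has finitely many non-zero components. The component of index $e$ is a section of $\cA^j\otimes_\Z R$ with compact support in $O_e$. Its image in the sheaf of $R$-valued Alexander-Spanier cochains is represented by a function $\theta_e\colon Y^{j+1}\to R$. We take $\theta_e=0$ for the zero components. For each of the others, choose an open set $O'_e$ containing the support, with $\ov{O'_e}\subset O_e$.

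By the Lebesgue number lemma, there is $\varepsilon>0$ with the following three properties.
\begin{itemize}
\item The finitely many identities between the functions $\theta_e$ expressed by \eqref{eq:zigzag} hold on all tuples of diameter less than $\varepsilon$.
\item Each $\theta_e$ vanishes on the tuples of diameter less than $\varepsilon$ having an entry outside $O'_e$.
\item Each set of diameter less than $\varepsilon$ which meets $O'_e$ is contained in $O_e$.
\end{itemize}
Let $K'$ be a subdivision of mesh less than $\varepsilon$. For a simplex with vertices $v_0<\dots<v_j$, put
$$\theta[v_0,\dots,v_j]=\sum_{\dim e=j}\theta_e(v_0,\dots,v_j)\,e.$$
The first property says that $\theta$ is an augmentation preserving chain map. The two others give the last assertion of the statement.
\end{proof}

\subsection{Realization of a chain selection}
The chain map $\theta$ need not come from a continuous map. We now realize it by a correspondence $|K|\leftarrow|\wt K|\to|P|$ whose left arrow is injective on each simplex. Pulling back along this arrow will not increase any of our dimensions.

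\begin{proposition}\label{prop:lift}
Let $K$ be a finite simplicial complex and $\theta\colon C_*(K;R)\to C_*(P;R)$ be an augmentation preserving chain map. For $\tau\in K$, let $P_\tau$ be the smallest subcomplex of $P$ carrying the chains $\theta(\rho)$, $\rho\leq\tau$. Then there exist a finite simplicial complex $\wt K$, union of subcomplexes $\wt K_\tau$, a simplicial map $\pi\colon\wt K\to P$, a continuous map $g\colon|\wt K|\to|K|$ and an augmentation preserving chain map $\Theta\colon C_*(K;R)\to C_*(\wt K;R)$ such that, for each $\tau\in K$,
\begin{enumerate}[\rm (a)]
\item $\pi(\wt K_\tau)\subset P_\tau$,
\item $g$ maps each simplex of $\wt K_\tau$ affinely and injectively into $\tau$,
\item $\Theta(\tau)$ is a chain of $\wt K_\tau$ and $\pi_\#\Theta(\tau)=\theta(\tau)$, as oriented simplicial chains.
\end{enumerate}
\end{proposition}

\begin{proof}
$\bullet$ \emph{The complex.}
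A simplex of $\wt K_\tau$ is a set of distinct pairs which can be listed as $(\rho_0,\alpha_0),\dots,(\rho_l,\alpha_l)$ in such a way that
$$\rho_0\leq\dots\leq\rho_l\leq\tau,\qquad\dim\rho_i\geq i\ \text{ for all }i,$$
and that $\alpha_0,\dots,\alpha_l$ are vertices of one simplex of $P_\tau$. Repetitions are allowed among the $\rho_i$ and among the $\alpha_i$. These conditions pass to subsets. Moreover $\dim\wt K_\tau\leq\dim\tau$, and $\wt K_\rho\subset\wt K_\tau$ for $\rho\leq\tau$. We set $\wt K=\bigcup_\tau\wt K_\tau$ and $\pi(\rho,\alpha)=\alpha$. Property (a) holds.

\smallskip
$\bullet$ \emph{The map $g$.}
Enumerate the vertices $(\rho,\alpha)$ of $\wt K$ so that $\dim\rho$ does not decrease. Choose in turn a point $g(\rho,\alpha)\in\rho$ outside the affine hull of every family of at most $\dim\rho$ points chosen before. This is possible, since these hulls are finite in number and have dimension less than $\dim\rho$. Extend $g$ linearly.

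In the listing of a simplex of $\wt K_\tau$, we may permute the vertices having the same $\rho$. So we can assume that the listing follows the enumeration. As $i\leq\dim\rho_i$, the point $g(\rho_i,\alpha_i)$ is not in the affine hull of the $i$ preceding ones. This proves (b).

\smallskip
$\bullet$ \emph{The chain map.}
We use induction on $j=\dim\tau$. The assignment $\alpha\mapsto(\tau,\alpha)$ is a simplicial map $\iota$ from the $j$-skeleton of $P_\tau$ to $\wt K_\tau$, with $\pi\iota=\id$. For $j=0$, we set $\Theta\tau=\iota_\#\theta\tau$, which has augmentation $1$.

For $j>0$, let $B$ be the union of the $\wt K_\rho$ over the proper faces $\rho$ of $\tau$. We have $\dim B\leq j-1$. For a vertex $b$ of $B$, write $b'=\iota\pi(b)$. For a simplex of $B$ with vertices $b_0<\dots<b_l$, put
$$h[b_0,\dots,b_l]=\sum_{i=0}^l(-1)^i[b_0,\dots,b_i,b'_i,\dots,b'_l],$$
the terms with a repeated vertex being zero. Each remaining term is a simplex of $\wt K_\tau$. To see this, list $b_0,\dots,b_i$ first, as a simplex of $B$. The other vertices have first coordinate $\tau$ and receive indices at most $l+1\leq j$. All the second coordinates lie in the simplex $\pi[b_0,\dots,b_l]$ of $P_\tau$.

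The usual prism computation gives $\partial h+h\partial=\iota_\#\pi_\#-\id$ on $C_*(B;R)$. Also $\pi_\#h=0$, because $\pi(b_i)=\pi(b'_i)$. We set
$$\Theta\tau=\iota_\#\theta\tau-h\Theta\partial\tau.$$
Then $\pi_\#\Theta\tau=\theta\tau$. By induction, $\Theta\partial\tau$ is a cycle of $B$ with $\pi_\#\Theta\partial\tau=\theta\partial\tau$. Therefore
$$\partial\Theta\tau=\iota_\#\theta\partial\tau-(\iota_\#\pi_\#-\id)\Theta\partial\tau=\Theta\partial\tau,$$
and (c) is proven.
\end{proof}

\section{Mapping cylinders}\label{sec:cylinder}

The mapping cylinder of a simplicial map is known to be triangulable \cite{Cohen}. In order to apply (D3), we need a model in which the quotient map is Lipschitz and semialgebraic.

\begin{proposition}\label{prop:cylinder}
Let $\pi\colon N\to P$ be a simplicial map, with $N$ finite. There exist a finite simplicial complex $Z$ and a Lipschitz semialgebraic surjection $\phi\colon I\times|N|\to|Z|$ with the following properties.
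\begin{enumerate}[\rm (a)]
\item Two distinct points $(t,x)$ and $(t',x')$ have the same image if, and only if, $t=t'=1$ and $\pi(x)=\pi(x')$. The restriction of $\phi$ to $[0,1[\,\times|N|$ is a topological embedding.
\item For each simplex $\nu$ of $N$, the sets $\phi(0\times\nu)$, $\phi(1\times\nu)$ and $\phi(I\times\nu)$ are subcomplexes of $Z$, of respective dimensions $\dim\nu$, $\dim\pi(\nu)$ and at most $\dim\nu+1$.
\item The map $\phi_0=\phi(0,-)$ is affine on each simplex.
\end{enumerate}
\end{proposition}

\begin{proof}
We replace $P$ by the finite complex $\pi(N)$, and we realize both complexes by barycentric coordinates. For $x\in|N|$ and a vertex $\alpha$ of $P$, let $x^\alpha$ be the block of coordinates of $x$ indexed by the vertices in $\pi^{-1}(\alpha)$. With the $\ell^1$-norm, we have $\pi(x)_\alpha=\|x^\alpha\|$.

Let $r_s$ be the radial retraction on the ball of radius $s\geq0$, given by $r_s(v)=\min(1,s/\|v\|)\,v$ and $r_s(0)=0$. It is $2$-Lipschitz in $v$ and $1$-Lipschitz in $s$. So the map
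$$\phi(t,x)=\bigl(t,\ \pi(x),\ (r_{1-t}(x^\alpha))_\alpha\bigr)$$
is Lipschitz and semialgebraic. We have $\phi(0,x)=(0,\pi(x),x)$, which gives (c), and $\phi(1,x)=(1,\pi(x),0)$. If $t<1$ and $\phi(t,x)=(t,w,y)$, we recover $x$ by
\begin{equation}\label{eq:inverse}
x^\alpha=w_\alpha\,y^\alpha/\|y^\alpha\|\ \text{ if }w_\alpha>0,\qquad x^\alpha=0\ \text{ if }w_\alpha=0.
\end{equation}
This gives the fibres of $\phi$. As $\phi$ is a closed map and $[0,1[\,\times|N|$ is saturated, we get (a).

The set $\phi(I\times\nu)$ consists of the triples $(t,w,y)$ such that $t\in I$, $w\in\pi(\nu)$, the coordinates of $y$ are non-negative and vanish outside the vertices of $\nu$, and
$$\|y^\alpha\|=\min(1-t,w_\alpha)\quad\text{for all }\alpha.$$
Indeed, such a triple has the preimage \eqref{eq:inverse} if $t<1$. If $t=1$, any point of $\nu$ above $w$ gives a preimage. These conditions are piecewise linear, so $\phi(I\times\nu)$ is a polyhedron. Its dimension is at most $\dim\nu+1$ since $\phi$ is Lipschitz. The sets $\phi(0\times\nu)$ and $\phi(1\times\nu)$ are affine copies of $\nu$ and $\pi(\nu)$. We take for $Z$ a triangulation of the image of $\phi$ in which all these polyhedra are subcomplexes.
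\end{proof}

\section{The reasonable dimensions}\label{sec:main}

\subsection{Statement and consequences}

\begin{theorem}\label{thm:main}
For a dimension function $d$, the following properties are equivalent.
\begin{enumerate}[\rm (i)]
\item $\dim_RA\leq\lceil d(A)\rceil$ for every non-empty compact subset $A$ of a Euclidean space.
\item The comparison map $H_*^{\ov p,\sk}(X;G)\to H_*^{\ov p,d}(X;G)$ is an isomorphism for every SLC space $X$, every perversity $\ov p$ and every $R$-module $G$.
\item The comparison map is injective for $G=R$ and every perversity on every space $M\times\rc L$, where $M$ and $L$ are PL manifolds without singular strata.
\end{enumerate}
If $R$ is a finite field, they are also equivalent to property {\rm(iii)} restricted to closed manifolds $L$, for which $M\times\rc L$ is a CS set.
\end{theorem}

With (C1) and Examples~\ref{ex:slc} and~\ref{ex:dimensions}, we obtain the following statement.

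\begin{corollary}
On any SLC space, and in particular on any CS set, the covering, Hausdorff, packing, box and semialgebraic dimensions give King's homology, for every perversity and every abelian group of coefficients. On compact sets, the covering dimension is the smallest $\Z$-reasonable dimension function with integer values.
\end{corollary}

\begin{example}
The answer does depend on the ring. The function $\dim_\Q$ is $\Q$-reasonable. For a prime $p$, the Pontryagin surface $\Pi_p$ is a $2$-dimensional compact set with $\dim_\Q\Pi_p=1$ and $\dim_{\F_p}\Pi_p=2$ \cite{Dran}. So there is a CS set on which $\dim_\Q$ does not give King's homology with coefficients in $\F_p$.
\end{example}

The implication (ii)$\Rightarrow$(iii) follows from Example~\ref{ex:slc}. We prove the two others.

\subsection{Proof of Theorem~\ref{thm:main}: (i) implies (ii)}
Let $(K,z,f)$ be a presentation of degree $k$. By Proposition~\ref{prop:criterion}, it suffices to show $f_\#z\equiv0$.

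\smallskip
$\bullet$ \emph{First step: the chain selection.}
Filter $Y=|K|$ by the closed sets $Y_i=f^{-1}X_i$. Each $Y_i\setminus Y_{i-1}$ is the disjoint union of the relatively open sets $f^{-1}S$, for $S\subset X_i\setminus X_{i-1}$. For every stratum, regular or singular, put
$$m(S)=\dim_Rf^{-1}S.$$
If $\tau$ is a simplex of $z$ and $C\subset\tau\cap f^{-1}S$ is compact and non-empty, then $\dim_RC\leq\lceil d(C)\rceil\leq k-c(S)$. The simplexes of $z$ form a finite closed cover of $Y$. So (C1), (C2) and (C3) give
\begin{equation}\label{eq:m}
m(S)\leq\min(k,\,k-c(S)).
\end{equation}
Take $P=P(m)$ and $O_e=f^{-1}V_e$. Lemma~\ref{lem:P}(b) gives the hypothesis \eqref{eq:acyclic} for the pieces $A=f^{-1}S$. Proposition~\ref{prop:selection} provides a subdivision $K'$ and a chain map $\theta$. By Lemma~\ref{lem:refine}, we may assume $K'=K$.

Let $P_\tau$, $\wt K$, $\pi$, $g$ and $\Theta$ be as in Proposition~\ref{prop:lift}. A flag $e\in P_\tau$ is a face of a simplex of some $\theta(\rho)$ with $\rho\leq\tau$. Hence
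\begin{equation}\label{eq:carrier}
f(\tau)\subset V_e\quad\text{for all }e\in P_\tau.
\end{equation}
Put $\wt z=\Theta z$. A simplex $\nu$ of $\wt z$ is mapped by $g$ affinely and injectively into a simplex of $z$, of the same dimension. By Lemma~\ref{lem:full}, $fg|_\nu$ is $d$-allowable. In the same way, $fg|_\nu$ is $\sk$-allowable if $\nu$ is a simplex of $\partial\wt z=\Theta\partial z$.

\smallskip
$\bullet$ \emph{Second step: the cylinder.}
For $x$ in a simplex $\nu$ of $\wt K$ and $t\in I$, set
$$F(t,x)=\Psi_{\pi(\nu)}\bigl(fg(x),\pi(x),t\bigr).$$
This makes sense by \eqref{eq:carrier} and Proposition~\ref{prop:lift}(a),(b). By Proposition~\ref{prop:Psi}, it defines a continuous map $F\colon I\times|\wt K|\to X$ with $F(0,x)=fg(x)$ and $F(1,x)=\psi\pi(x)$.

Let $\phi\colon I\times|\wt K|\to|Z|$ be given by Proposition~\ref{prop:cylinder}. The map $F$ is constant on the fibres of $\phi$, so $F=\ov F\circ\phi$ with $\ov F\colon|Z|\to X$ continuous.

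For a stratum $S$, let $Q_S$ be the union of the $\phi(1\times\nu)$ with $\dim\pi(\nu)\leq m(S)$. By \eqref{eq:m}, this is a subcomplex of $Z$ of dimension at most $k-c(S)$. Write $B_{\nu,S}=\nu\cap(fg)^{-1}S$. Proposition~\ref{prop:Psi}(b) for $t<1$, and Lemma~\ref{lem:P}(a) for $t=1$, give
\begin{equation}\label{eq:preimage}
\ov F^{\,-1}S\cap\phi(I\times\nu)\ \subset\ \phi\bigl([0,1[\,\times B_{\nu,S}\bigr)\cup Q_S.
\end{equation}

By Proposition~\ref{prop:cylinder}(b), the map $\phi$ is cellular for the product cell structure of $I\times|\wt K|$. It induces a chain map $\phi_\#$ from the cellular chains to $C_*(Z)$, which sends each cell to a chain carried by its image. We define singular chains of $X$ by
$$\eta=\ov F_\#\phi_\#(I\times\wt z),\qquad\zeta=\ov F_\#\phi_\#(I\times\partial\wt z),\qquad\xi_i=\ov F_\#\phi_\#(i\times\wt z)\quad(i=0,1).$$
They satisfy
\begin{equation}\label{eq:boundary}
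\partial\eta=\xi_1-\xi_0-\zeta.
\end{equation}

$\bullet$ \emph{Third step: allowability.}

a) \emph{The chain $\eta$ is $d$-allowable.} Each of its simplexes is the restriction of $\ov F$ to a $(k+1)$-simplex of $Z$ lying in $\phi(I\times\nu)$, for some simplex $\nu$ of $\wt z$. We know that $d(B_{\nu,S})\leq k-c(S)$. From (D1), (D2), (D3) and Proposition~\ref{prop:cylinder}(a), we get
$$d\bigl(\phi([0,1[\,\times B_{\nu,S})\bigr)\leq d(I\times B_{\nu,S})\leq k+1-c(S).$$
By (D1) and \eqref{eq:preimage}, the same bound holds for the preimage of $S$ in our simplex.

b) \emph{The chain $\zeta$ is $\sk$-allowable.} Its simplexes come from $k$-simplexes of $Z$ lying in $\phi(I\times\nu)$, for some simplex $\nu$ of $\partial\wt z$. Now $B_{\nu,S}$ lies in the $(k-1-c(S))$-skeleton of $\nu$. By Proposition~\ref{prop:cylinder}(b), the right-hand side of \eqref{eq:preimage} is contained in a subcomplex of $Z$ of dimension at most $k-c(S)$.

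c) \emph{The chain $\xi_1$ is $\sk$-allowable.} Its simplexes come from $k$-simplexes of $Z$ lying in $\phi(1\times|\wt K|)$. There, the preimage of $S$ is contained in $Q_S$.

With \eqref{eq:boundary}, these three points give $\xi_0\equiv0$.

\smallskip
$\bullet$ \emph{Last step: return to $z$.}
Consider the augmentation preserving chain map $\gamma\colon C_*(K;R)\to C_*(|K|;R)$ defined by
$$\gamma(\tau)=(g\circ\phi_0^{-1})_\#\,\phi_\#(0\times\Theta\tau).$$
Each simplex of $\phi_\#(0\times\Theta\tau)$ has the dimension of $\tau$ and lies in some $\phi_0(\nu)$, with $\nu\in\wt K_\tau$. The map $g\circ\phi_0^{-1}$ sends it affinely and injectively into $\tau$. So $\gamma$ is a refinement. Since $\ov F\circ\phi_0=fg$, we have $\xi_0=f_\#\gamma z$. Lemma~\ref{lem:refine} gives $f_\#z\equiv\xi_0\equiv0$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}: (iii) implies (i)}
Suppose that (i) fails. There is a non-empty compact set $A\subset\R^N$ with $m=\dim_RA$ and $d(A)\leq m-1$. In particular $m\geq1$. After increasing $N$, we may assume that
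$$q=N-m-1\geq1.$$

$\bullet$ \emph{First step: a linking class.}
Every sheaf of $R$-modules on $A$ is a quotient of a direct sum of sheaves $R_{A\cap\mathring D}$, where $\mathring D$ is the interior of an $N$-simplex $D\subset\R^N$. The functor $H^m(A;-)$ is non-zero and right exact, by definition of $m$. It commutes with direct sums, since $A$ is compact. So $H^m_c(A\cap\mathring D;R)\neq0$ for some $D$.

Let $Y$ be the double of $D$, a PL $N$-sphere, and let $A'\subset Y$ be the union of the two copies of $A\cap D$. One copy is a retract of $A'$, with complement $A\cap\mathring D$. Hence $H^m_c(A\cap\mathring D;R)$ injects in the \v Cech group $\check H^m(A';R)$. By continuity, there are an open neighbourhood $M$ of $A'$ in $Y$ and a class $u\in H^m(M;R)$ whose restriction to $A'$ is not zero.

Subdivide $Y$ linearly, so finely that the simplexes meeting $A'$ lie in $M$. Let $z$ be the sum of the coherently oriented $N$-simplexes which meet $A'$. Then $\partial z$ is carried by $M\setminus A'$, and $z$ represents the orientation class in $H_N(M,M\setminus A';R)$. The duality isomorphism $\check H^m(A';R)\cong H_{q+1}(Y,Y\setminus A';R)$ sends $u|_{A'}$ to $u\cap[z]$ \cite[VIII.7]{Dold}. As $0<q+1<N$, the connecting map to $H_q(Y\setminus A';R)$ is injective. Therefore
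$$\lambda=u\cap[\partial z]\neq0\quad\text{in }H_q(Y\setminus A';R).$$

$\bullet$ \emph{Second step: the space.}
We choose a PL manifold $L$ of dimension at least $N$ and a map $\ell\colon Y\setminus A'\to L$ with $\ell_*\lambda\neq0$. For a general ring, take $L=Y\setminus A'$ and $\ell=\id$.

If $R$ is a finite field, $L$ can be taken closed. Indeed, $\lambda$ is detected by a cohomology class, hence by a map to a CW-complex $K(R,q)$ with finite skeleta. By cellular approximation, this map can be taken with values in the $N$-skeleton, which has the homotopy type of a finite simplicial complex. Such a complex is a retract of a closed PL manifold of arbitrarily large dimension, namely the double of a regular neighbourhood in a Euclidean space.

Let $X=M\times\rc L$, with singular set $\Sigma=M\times\{\tv\}$. We use the Goresky-MacPherson perversity $\ov p(S)=\max(0,\codim S-q-2)$. The singular strata have codimension $\dim L+1\geq q+2$, so they satisfy
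$$N-c(S)=N-q-2=m-1.$$
Choose a continuous function $r\colon Y\to[0,1[$ with zero set $A'$. Define a continuous map $f\colon M\to X$ by
$$f(x)=(x,\tv)\ \text{ if }x\in A',\qquad f(x)=\bigl(x,(\ell(x),r(x))\bigr)\ \text{ otherwise.}$$
The trace of $f^{-1}\Sigma=A'$ on a simplex of $z$ is an affine copy of a subset of $A$. As $d(A)\leq m-1$, the chain $f_\#z$ is $d$-allowable. Its boundary $\beta=f_\#\partial z$ lies in $X\setminus\Sigma$. So $\beta$ defines a class of $H_{N-1}^{\ov p,\sk}(X;R)$ in the kernel of the comparison map.

\smallskip
$\bullet$ \emph{Last step: this class is not zero.}
Suppose that $\beta=\partial\omega$ with $\omega$ $\sk$-allowable. Let $W$ be the $\Delta$-complex generated by the simplexes of $\omega$, as in the proof of Proposition~\ref{prop:criterion}. It comes with a map $h\colon|W|\to X$ and a chain $w$ such that $h_\#w=\omega$. The compact set $B=h^{-1}\Sigma$ lies in the $(m-1)$-skeleton of $W$ and misses the simplexes of $\partial w$.

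Let $U$ be an open neighbourhood of this skeleton which deformation retracts on it. Then $H^m(U;R)=0$. So the class $h^*\pr_M^*u$ is represented by a singular cocycle $v$ vanishing on the singular simplexes of $U$. For large $s$, each simplex of $\sd^sw$ lies in $U$ or misses $B$. Thus $v\cap\sd^sw$ is a chain of $|W|\setminus B$, with boundary $\pm v\cap\sd^s\partial w$. It follows that $[v]\cap[\partial w]=0$ in $H_q(|W|\setminus B;R)$. Applying $h$, we get
$$\pr_M^*u\cap[\beta]=0\quad\text{in }H_q(X\setminus\Sigma;R).$$
On $M\setminus A'$, the map $\pr_M\circ f$ is the inclusion and $\pr_L\circ f=\ell$. By naturality of the cap product, the projection $\pr_L\colon X\setminus\Sigma\to L$ sends the class above to $\ell_*\lambda\neq0$. This contradiction shows that the comparison map is not injective. So (iii) fails, with $L$ closed when $R$ is a finite field.
\hfill$\square$

\begin{thebibliography}{99}

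\bibitem{BC} T.~Banakh and R.~Cauty, \emph{A homological selection theorem implying a division theorem for $Q$-manifolds}, Banach Center Publ. \textbf{77} (2007), 11--22.

\bibitem{Bredon} G.~E. Bredon, \emph{Sheaf theory}, second ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{CST} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{A reasonable notion of dimension for singular intersection homology}, J. Homotopy Relat. Struct. (2024), arXiv:2211.06090.

\bibitem{CSThomotopy} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Relation between intersection homology and homotopy groups}, J. Eur. Math. Soc., doi:10.4171/JEMS/1625, arXiv:2211.06096.

\bibitem{CSTsimplicial} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Simplicial intersection homology revisited}, arXiv:2109.00261.

\bibitem{Cohen} M.~M. Cohen, \emph{Simplicial structures and transverse cellularity}, Ann. of Math. (2) \textbf{85} (1967), 218--245.

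\bibitem{Dold} A.~Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{Dran} A.~N. Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions \textbf{6} (2001), arXiv:math/0501523.

\bibitem{Falconer} K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, second ed., Wiley, 2003.

\bibitem{Friedman} G.~Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.

\bibitem{Gajer} P.~Gajer, \emph{The intersection Dold-Thom theorem}, Topology \textbf{35} (1996), 939--967.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{King} H.~C. King, \emph{Topological invariance of intersection homology without sheaves}, Topology Appl. \textbf{20} (1985), 149--160.

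\bibitem{Quinn} F.~Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. \textbf{1} (1988), 441--499.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{ST} M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Intersection homotopy, refinements and coarsenings}, arXiv:2508.03224.

\bibitem{Usp} V.~V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. \textbf{85} (1998), 351--374.

\bibitem{Valov} V.~Valov, \emph{Homological selections and fixed-point theorems}, arXiv:1605.03265.

\bibitem{Walsh} J.~J. Walsh, \emph{Dimension, cohomological dimension, and cell-like mappings}, Shape theory and geometric topology, Lecture Notes in Math. 870, Springer, 1981, 105--118.

\bibitem{Warner} F.~W. Warner, \emph{Foundations of differentiable manifolds and Lie groups}, Graduate Texts in Mathematics 94, Springer, 1983.

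\end{thebibliography}

\end{document}
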